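\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
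\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Linear syzygies, reduced rings, and the Koszul property]{Linear Syzygies, Reduced Gorenstein Rings, and the Koszul Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02; Secondary 13H10, 14H45}
\keywords{Syzygy, Koszul algebra, Gorenstein algebra, property $N_p$.}

\begin{abstract}
Conca-Rossi-Valla asked whether a quadratic Gorenstein ring of regularity three must be Koszul, and Mastroeni-Schenck-Stillman found counterexamples of every codimension $c\geq 9$ in characteristic zero. We show that counterexamples persist when the syzygies are required to be linear for any fixed number of steps. Over every field and for every $p\geq 1$, there are non-Koszul Gorenstein rings of regularity three satisfying $N_p$ in every codimension $c\geq (p+3)^6$, and there are such rings of every higher regularity. We then prove that no counterexample is reduced: in characteristic zero, every reduced quadratic Gorenstein ring of regularity three is Koszul.
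\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$, and let $R=S/I$, where $I$ is a homogeneous ideal containing no linear forms. This paper compares two kinds of linearity for Gorenstein rings. The ring $R$ is \emph{Koszul} if the minimal free resolution of $k$ over $R$ is linear. It satisfies the Green-Lazarsfeld property $N_p$ if its graded Betti numbers over $S$ satisfy
\[
\beta^S_{i,j}(R)=0 \qquad\text{for } 1\leq i\leq p \text{ and } j\neq i+1 .
\]
Thus $N_1$ says that $R$ is quadratic, and $N_2$ says in addition that the syzygies on the quadrics are generated by linear ones.

Koszul rings are quadratic. For the canonical ring of a smooth curve the converse holds, by work of Vishik-Finkelberg \cite{VF}, Polishchuk \cite{Pol}, and Pareschi-Purnaprajna \cite{PP}. Canonical rings are Gorenstein of regularity three, which suggested the following.

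\begin{question}[{\cite[6.10]{CRV}}]\label{q:CRV}
Must a quadratic Gorenstein ring of regularity three be Koszul?
\end{question}

The earlier results closest to ours are these.
\begin{itemize}
\item The answer is yes in codimension at most five \cite{CRV,Cav}. Quadratic Gorenstein rings of regularity at most two are always Koszul \cite[2.12]{CRV}.
\item Mastroeni, Schenck, and Stillman \cite{MSS1} use idealization to show that the answer is no in every codimension $c\geq 9$ in characteristic zero.
\item McCullough and Seceleanu \cite{MS} add the case $c=8$. They also give counterexamples over which the resolution of $k$ is linear for arbitrarily many steps.
\item In regularity four, Matsuda \cite{Mat} gives a quadratic Gorenstein toric domain that is not Koszul. Examples of each regularity $r\geq 4$ and codimension $c\geq r+2$ appear in \cite{MSS2}.
\end{itemize}

The Betti tables displayed in \cite{MSS1} fail $N_2$, and we know of no earlier non-Koszul Gorenstein ring that satisfies it. Moreover, an idealization is never reduced. So there are two natural ways in which one might try to repair Question \ref{q:CRV}.

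\begin{question}\label{q:Np}
Is there a $p$ such that every Gorenstein ring of regularity three satisfying $N_p$ is Koszul?
\end{question}

\begin{question}\label{q:red}
Is every reduced quadratic Gorenstein ring of regularity three Koszul?
\end{question}

We answer both questions. The first has a negative answer, and so does its analogue in each higher regularity.

\begin{thmA}
Let $k$ be any field, and let $p\geq 1$. For every $c\geq (p+3)^6$, there is a non-Koszul Gorenstein ring satisfying $N_p$ with $h$-vector $(1,c,c,1)$. For every $r\geq 3$, there is a non-Koszul Gorenstein ring satisfying $N_p$ of regularity $r$ and codimension at most $(p+3)^{2r}$.
\end{thmA}

For $p=1$, the full range $c\geq 9$ of \cite{MSS1} is also available over every field (Remark \ref{rmk:p1}). We do not claim that the exponent six is optimal. The second question has a positive answer in the setting of \cite{CRV}, with no restriction on the codimension.

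\begin{thmB}
Over a field of characteristic zero, every reduced quadratic Gorenstein ring of regularity three is Koszul.
\end{thmB}

This extends the theorem on smooth canonical curves to singular and reducible ones. Matsuda's example shows that it fails in regularity four.

We collect some background in \S\ref{background}. Theorem A is proved in \S\ref{idealizations} as Theorem \ref{thm:A}, and Theorem B is proved in \S\ref{reduced} as Theorem \ref{thm:B}. The two proofs are independent, and neither uses machine computation.

\begin{notation}
Rings are standard graded $k$-algebras, and modules are finitely generated and graded. We write $R_+$ for the irrelevant ideal of $R$ and $\mu(M)$ for the minimal number of generators of $M$. The span of a vector $v$ is $\gen{v}$. For subspaces $W,W'$ of a ring, $WW'$ is the span of all products.
\end{notation}

\section{Background on linear syzygies}\label{background}

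We call an $S$-module $M$ \emph{$p$-linear} if $\beta^S_{i,j}(M)=0$ for all $i\leq p$ and $j\neq i$. In particular, $M$ is generated in degree zero. For a module over $R$, this term always refers to the polynomial ring $S=\Sym(R_1)$. The sequence $0\to R_+\to R\to k\to 0$ gives $\Tor_i^S(R_+,k)_j\cong\Tor_i^S(R,k)_j$ for $j\geq i+2$, so
\begin{equation}\label{eq:Np}
R \text{ satisfies } N_p \iff R_+(1) \text{ is $p$-linear}.
\end{equation}

\begin{lemma}\label{lem:vars}
If a module over $S[y_1,\dots,y_t]$ is finitely generated and $p$-linear over $S$, then it is $p$-linear over $S[y_1,\dots,y_t]$.
\end{lemma}

\begin{proof}
Adjoining a variable replaces the Koszul complex by a mapping cone. Hence $\beta^{S[y]}_{i,j}(M)\leq\beta^S_{i,j}(M)+\beta^S_{i-1,j-1}(M)$.
\end{proof}

Suppose that $R$ is Cohen-Macaulay with canonical module $\omega_R$ and $a$-invariant $a$. Then $\reg R=a+\dim R$ and $\type R=\mu(\omega_R)$. If $\omega_R$ is generated in a single degree, the idealization
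\[
\widetilde R=R\ltimes\omega_R(-a-1)
\]
is a standard graded Gorenstein ring \cite{Rei}, \cite[\S3]{MSS1}. Its Hilbert series shows that
\begin{equation}\label{eq:tilde}
\codim\widetilde R=\codim R+\type R,\qquad \reg\widetilde R=\reg R+1 .
\end{equation}

We will use three facts about the Koszul property. First, it is unaffected by field extension and by killing a regular sequence of linear forms, as are the Betti numbers over the polynomial ring; see \cite{CDR}. Second, it passes from a ring $A$ to any graded algebra retract $R$, because $\Tor^R(k,k)$ is a summand of $\Tor^A(k,k)$. Third, Gulliksen's formula for graded Poincar\'e series \cite[Thm 2]{Gul},
\[
\mathrm{P}^k_{R\ltimes M(-1)}(s,t)=\frac{\mathrm{P}^k_R(s,t)}{1-st\,\mathrm{P}^M_R(s,t)},
\]
shows that if $M$ is generated in degree zero and $R\ltimes M(-1)$ is Koszul, then $M$ has a linear resolution over $R$.

\section{Non-Koszul idealizations with linear syzygies}\label{idealizations}

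In this section $k$ is arbitrary and $p\geq 1$. If $P$ is a polynomial ring and $Z$ is a $p$-linear module whose resolution is not linear, then $P\ltimes Z(-1)$ satisfies $N_p$ and is not Koszul. Ullery \cite{Ull} uses such rings to produce ideals of large regularity. They are far from Cohen-Macaulay, and our task is to realize one of them as a retract of a Gorenstein ring of small regularity.

\subsection{Iterated idealization}

Adapting the terminology of \cite{MSS1}, we say that a Cohen-Macaulay ring $R$ with $a$-invariant $a$ is \emph{$p$-superlevel} if $R_+(1)$ and $\omega_R(-a)$ are both $p$-linear. For a maximal Cohen-Macaulay $R$-module $M$, we set
\[
M^\dagger=\Hom_R(M,\omega_R)(1-a).
\]

\begin{prop}\label{prop:machine}
Let $R$ be a $p$-superlevel ring.
\begin{enumerate}
\item[(a)] The ring $\widetilde R$ is Gorenstein and satisfies $N_p$. If $R$ is not Koszul, neither is $\widetilde R$.
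\item[(b)] Let $M$ be a maximal Cohen-Macaulay module such that $M$ and $M^\dagger$ are $p$-linear. Then $B=R\ltimes M(-1)$ is $p$-superlevel, $\reg B=\reg R$, and
\[
\codim\widetilde B=\codim\widetilde R+\mu(M)+\mu(M^\dagger).
\]
\end{enumerate}
\end{prop}

\begin{proof}
As $R$-modules, $\widetilde R_+(1)=R_+(1)\oplus\omega_R(-a)$. Part (a) follows from \eqref{eq:Np}, Lemma \ref{lem:vars}, and the fact that $R$ is a retract of $\widetilde R$.

In (b), the ring $B$ is Cohen-Macaulay with $\omega_B=\Hom_R(B,\omega_R)$. So as $R$-modules,
\[
B_+(1)=R_+(1)\oplus M,\qquad \omega_B(-a)=\omega_R(-a)\oplus M^\dagger .
\]
Thus $B$ has $a$-invariant $a$, and the claims follow from Lemma \ref{lem:vars} and \eqref{eq:tilde}.
\end{proof}

\subsection{Segre products with rational normal curves}

Fix $e\geq 1$, and put $W=H^0(\PP^1,\OO(e))$. Given a module $M$ over a polynomial ring $S$ and an integer $u$, consider the Segre product
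\[
M[u]=\bigoplus_j M_j\otimes H^0(\PP^1,\OO(u+je)),
\]
which is a module over $\Sym(S_1\otimes W)$. We write $M[u_1,\dots,u_m]$ for the iterated product $M[u_1]\cdots[u_m]$. The next lemma is an instance of the kernel bundle method of Green and Lazarsfeld.

\begin{lemma}\label{lem:segre}
If $M$ is $p$-linear and $u\geq p$, then $M[u]$ is $p$-linear.
\end{lemma}

\begin{proof}
The degree $d$ strand of the Koszul complex of $M[u]$ is the complex of global sections of a complex $\cK$ of vector bundles on $\PP^1$, with
\[
\cK_i=\textstyle\bigwedge^i(S_1\otimes W)\otimes M_{d-i}\otimes\OO(u+(d-i)e).
\]
These bundles have no $H^1$, so $\Tor_i(M[u],k)_d$ is the hypercohomology group $\mathbb H^{-i}(\cK)$.

The kernel $\cU$ of the evaluation map $S_1\otimes W\otimes\OO\to S_1\otimes\OO(e)$ is a direct sum of copies of $\OO(-1)$. It induces a finite filtration of $\cK$ by subcomplexes. The $\ell$-th quotient is the tensor product of $(\bigwedge^\ell\cU)(u+(d-\ell)e)$ with the degree $d-\ell$ strand of the Koszul complex of $M$ over $S$, shifted by $\ell$. It therefore suffices to show that
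\[
H^q\big(\PP^1,(\textstyle\bigwedge^\ell\cU)(u+(d-\ell)e)\big)\otimes\Tor^S_{i+q-\ell}(M,k)_{d-\ell}=0
\]
for $i\leq p$, $d\neq i$, $\ell\geq 0$, and $q=0,1$. For $q=0$, the second factor vanishes since $M$ is $p$-linear. For $q=1$, the second factor vanishes unless $\ell\leq i+1$ and $\ell\leq d$. In that case the bundle is a sum of line bundles of degree $u+(d-\ell)e-\ell\geq -1$, so the first factor vanishes.
\end{proof}

\subsection{The construction}

We now choose $Z$ with intermediate cohomology in only two degrees, and we remove that cohomology using two copies of $\PP^1$. This use of the K\"unneth formula is borrowed from the supernatural bundles of Eisenbud and Schreyer \cite{ES}.

\begin{prop}\label{prop:B}
For every $m\geq 2$, there is an Artinian non-Koszul $p$-superlevel ring $R$ with $\reg R=m$ and
\[
\codim\widetilde R\leq (p+3)^{2m+2}-2(p+3).
\]
\end{prop}

\begin{proof}
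Set $e=p+1$, $f=p+3$, and $P=k[z_1,\dots,z_f]$.

\emph{The module $Z$.} Let $N=\Hom_k(P/P_+^2,k)(1)$, which has dimension $f$ in degree $-2$ and dimension one in degree $-1$. The ideal $P_+^2$ has a linear resolution. Dualizing the resolution of $P/P_+^2$ gives the minimal free resolution
\[
0\to P(1-f)\to P(3-f)^{b_{f-1}}\to\cdots\to P^{b_2}\to P(1)^{b_1}\to P(2)^{f}\to N\to 0,
\]
in which only the leftmost differential is not linear. The Hilbert function of $N$ gives $b_1=f^2-1$ and $b_2=f(f+1)(f-2)/2$. Let $Z$ be the kernel of $P(1)^{b_1}\to P(2)^f$. Since $f-3=p$, the module $Z$ is $p$-linear, while $\beta^P_{p+1,p+2}(Z)=1$.

The sheaf $\cZ$ of $Z$ is a vector bundle on $\PP^{f-1}$, with an exact sequence
\[
0\to\cZ\to\OO(1)^{b_1}\to\OO(2)^f\to 0 .
\]
Hence $H^0_*(\cZ)=Z$, $H^1_*(\cZ)=N$, and $H^i_*(\cZ)=0$ for $1<i<f-1$. Also $H^{f-1}(\cZ(j))=0$ for $j\geq -f$. The dual sequence shows that $Z'=H^0_*(\cZ^\vee(1))$ has the linear resolution $0\to P(-1)^f\to P^{b_1}\to Z'\to 0$.

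\emph{The ring $D$.} Let $X=(\PP^1)^m\times\PP^{f-1}$, polarized by $\OO_X(1)=\OO(e,\dots,e)\boxtimes\OO(1)$, and let $D=P[0,\dots,0]$ be its section ring. By the K\"unneth formula, $D$ is Cohen-Macaulay of dimension $m+f$ with $a$-invariant $-f$. So $\reg D=m$. We have
\[
D_+(1)=P_+(1)[e,\dots,e],\qquad \omega_D(f)=P[ef-2,\dots,ef-2],
\]
so $D$ is $p$-superlevel by Lemma \ref{lem:segre}.

\emph{The module $M$.} Put
\[
\cE=\OO(2e-1,e-1,\dots,e-1)\boxtimes\cZ,\qquad M=H^0_*(\cE)=Z[2e-1,e-1,\dots,e-1].
\]
For $j\geq 0$, each factor of $\cE(j)$ has only $H^0$. For $j\leq -3$, each factor has only top cohomology. For $j=-1$ and $j=-2$, one of the first two factors is $\OO_{\PP^1}(-1)$, so $\cE(j)$ has no cohomology at all. Therefore $M$ is a maximal Cohen-Macaulay $D$-module. Local duality and Serre duality give
\[
M^\dagger=H^0_*\big(\cE^\vee\otimes\omega_X(f+1)\big)=Z'[e(f-1)-1,\,ef-1,\dots,ef-1].
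\]
By Lemma \ref{lem:segre}, both $M$ and $M^\dagger$ are $p$-linear. So $B=D\ltimes M(-1)$ is $p$-superlevel of regularity $m$ by Proposition \ref{prop:machine}.

\emph{The ring $B$ is not Koszul.} Let $s_i,t_i$ be coordinates on the $i$-th copy of $\PP^1$. The total degree in $t_1,\dots,t_m$ defines a second nonnegative grading on $B$. Its degree zero part is a retract of $B$ isomorphic to $P\ltimes Z(-1)$. This retract is not Koszul, since the resolution of $Z$ over $P$ is not linear.

\emph{Artinian reduction.} The $m+f$ coefficients of the polynomial
\[
(s_1^e+t_1^eT)\cdots(s_m^e+t_m^eT)(z_1+z_2T+\cdots+z_fT^{f-1})
\]
in $T$ lie in $D_1$ and have no common zero on $X$. So they form a linear system of parameters for $B$, even when $k$ is finite. Let $R$ be the quotient of $B$ by these forms. It is again non-Koszul and $p$-superlevel, with the same regularity, codimension, and type as $B$.

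\emph{The codimension.} Put $g=(ef)^m$. Since $e=f-2\geq 2$ and $m\geq 2$, we have
\begin{align*}
\codim D&=f(e+1)^m-m-f\leq g, & \mu(M)&=2e^mb_2\leq fg,\\
\type D&=(ef-1)^m\leq g, & \mu(M^\dagger)&=e^mf^{m-1}(f-1)b_1\leq (f^2-f)g.
\end{align*}
The sum of these four numbers is $\codim\widetilde R$. It is at most
\[
(f^2+2)g\leq (f^2+2)(f-2)^2f^{2m-2}\leq (f^4-2f^3)f^{2m-2}\leq f^{2m+2}-2f. \qedhere
\]
\end{proof}

To reach every large codimension, we need a supply of small modules.

\begin{lemma}\label{lem:pad}
Let $R$ be an Artinian ring with $\reg R=2$, and let $2p+2\leq\delta\leq\codim R+1$. There is an $R$-module $M$ such that $M$ and $M^\dagger$ are $p$-linear and $\mu(M)+\mu(M^\dagger)=\delta$.
\end{lemma}

\begin{proof}
Let $p\leq u\leq\delta-2$. Lemma \ref{lem:segre}, applied with $e=\delta$ to a polynomial ring in one variable, shows that $\bigoplus_{j\geq 0} k[s,t]_{u+j\delta}$ is $p$-linear. Set $G=k[s,t]/(s^\delta,t^\delta)$. Killing the regular sequence $s^\delta,t^\delta$, we find that $M_{(u)}=G_u\oplus G_{u+\delta}$ is a $p$-linear module over $\Sym(G_\delta)$, concentrated in degrees $0$ and $1$. Since $G$ is Gorenstein with socle degree $2\delta-2$, we have $\Hom_k(M_{(u)},k)(-1)\cong M_{(\delta-2-u)}$.

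As $\dim G_\delta=\delta-1$, we can choose a linear surjection $R_1\to G_\delta$. It makes each $M_{(u)}$ an $R$-module killed by $R_2$, which is still $p$-linear by Lemma \ref{lem:vars}. Take $M=M_{(p)}$. Then $M^\dagger=M_{(\delta-2-p)}$ and $\delta-2-p\geq p$. The two modules have $p+1$ and $\delta-1-p$ generators.
\end{proof}

\begin{thm}\label{thm:A}
Over any field and for any $p\geq 1$, there exist Artinian non-Koszul Gorenstein rings satisfying $N_p$ with
\begin{enumerate}
\item[(a)] regularity $r$ and codimension at most $(p+3)^{2r}$, for each $r\geq 3$;
\item[(b)] $h$-vector $(1,c,c,1)$, for each $c\geq(p+3)^6$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), apply Proposition \ref{prop:machine}(a) to the ring $R$ of Proposition \ref{prop:B} with $m=r-1$.

For (b), take $m=2$. Then $c-\codim\widetilde R\geq 2p+2$, so this difference is a sum of integers $\delta$ with $2p+2\leq\delta\leq 4p+3$. Since $\codim R\geq\codim D\geq 4p+3$, Lemma \ref{lem:pad} provides a module for each summand. Let $M$ be their direct sum. The ring $R'=R\ltimes M(-1)$ has $R$ as a retract, so it is not Koszul. By Proposition \ref{prop:machine}, $\widetilde{R'}$ has the required properties.
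\end{proof}

\begin{example}
For $p=2$ and $m=2$, the variety $X$ is $\PP^1\times\PP^1\times\PP^4$ embedded by $\OO(3,3,1)$, and $Z$ has the resolution
\[
0\to P(-4)\to P(-2)^{15}\to P(-1)^{40}\to P^{45}.
\]
The $h$-vectors of $D$ and $M$ are $(1,73,196)$ and $(810,4320)$. We obtain a non-Koszul Gorenstein ring with $h$-vector $(1,5399,5399,1)$ whose quadrics have only linear minimal first syzygies.
\end{example}

\begin{rmk}\label{rmk:p1}
When $p=1$, the codimension can be raised one step at a time. Let $A$ be a quadratic Artinian Gorenstein ring with $h$-vector $(1,c,c,1)$ that retracts onto $R$, and let $0\neq q\in A_2$ lie in the kernel of the retraction. The linear forms that annihilate $q$ form a hyperplane $L\subseteq A_1$, and $A/(L)\cong k[x]/(x^2)$ because $A$ is quadratic. Then
\[
A'=A[y]/(yL,\,y^2-q)=A\oplus y\cdot A/(L)
\]
is quadratic with $h$-vector $(1,c+1,c+1,1)$. It is Gorenstein since $y\cdot xy=xq\neq 0$, and it retracts onto $R$ by $y\mapsto 0$. The codimension nine example of \cite[4.1, 4.2]{MSS1} is defined over every field and retracts onto a non-Koszul ring with $h$-vector $(1,4,5)$. Starting from it, we get all $c\geq 9$ in all characteristics.
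\end{rmk}

\section{Reduced rings of regularity three}\label{reduced}

In this section $k$ has characteristic zero, and $R$ is a reduced quadratic Gorenstein ring with $h$-vector $(1,c,c,1)$. Necessarily $c\geq 3$ and $\dim R\geq 1$. We will show that a general Artinian reduction of $R$ contains linear forms $a,b$ with $(0:a)=(b)$ and $(0:b)=(a)$. That such a pair forces the Koszul property is due to Conca, Rossi, and Valla \cite{CRV}; see also \cite[3.2]{Con}.

\subsection{General Artinian reductions}

We may assume that $k$ is algebraically closed. By Bertini's theorem, we may also assume that $\dim R=1$, so that $R$ is the coordinate ring of $n=2c+2$ distinct points of $\PP^c$. Evaluation at representatives of the points embeds each $R_j$ in $k^n$, where products and quotients are taken coordinatewise.

The subspace $R_2$ is a hyperplane. By the Cayley-Bacharach property of Gorenstein point sets \cite{DGO}, every coefficient of its equation is nonzero. After rescaling the representatives, we have
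\[
R_2=\{v\in k^n\mid \textstyle\sum_i v_i=0\}.
\]
The space $C=R_1$ has dimension $n/2$, so $C=C^\perp$ for the form $\langle a,b\rangle=\sum_i a_ib_i$. This is the classical description of self-associated points; see \cite{EP}.

\begin{lemma}\label{lem:x}
A general $x\in C$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_{i\in T}x_i^2\neq 0$ for every nonempty proper subset $T\subset\{1,\dots,n\}$.
\item[(b)] If $u,v,w\in C$ and $uv/x,\ uw/x,\ vw/x\in C$, then $uvw/x^2\in C$.
\item[(c)] Up to scalars, only finitely many $z\in C$ satisfy $x^2\in zC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functional $\sum_{i\in T}v_i$ is nonzero on $R_2$, which is spanned by squares.

(b) Stratify the variety of all $(x,u,v,w)$ satisfying the hypothesis by smooth subvarieties, and apply generic smoothness to their projections to $C$. We find that if $x$ is general, then at every point $(x,u,v,w)$ over $x$, every $\dot x\in C$ lifts to a tangent vector $(\dot x,\dot u,\dot v,\dot w)$. The corresponding derivative of $uv/x$ lies in $C$. Pairing it with $w$ gives
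\[
0=\langle\dot u,vw/x\rangle+\langle\dot v,uw/x\rangle-\langle\dot x,uvw/x^2\rangle=-\langle\dot x,uvw/x^2\rangle .
\]
So $uvw/x^2\in C^\perp=C$.

(c) These $z$ form a closed subset of the affine open set $z_1\cdots z_n\neq 0$ in $\PP(C)$. If this subset is infinite, it contains a curve whose closure meets the boundary. We then get $z(t)\in C\otimes k[[t]]$ such that $x^2/z(t)\in C\otimes k((t))$ and the support $T$ of $z(0)$ is nonempty and proper. Now
\[
0=\langle z(0),x^2/z(t)\rangle=\sum_{i\in T}x_i^2\,z_i(0)/z_i(t),
\]
and setting $t=0$ contradicts (a).
\end{proof}

Fix such an $x$, and set $A=R/xR$ and $V=A_1=C/\gen{x}$. The classes of $u,v\in C$ have product zero in $A$ exactly when $uv/x\in C$. We identify $A_3$ with $k$, so that $A_2$ is dual to $V$. For $v\in V$, let
\[
K_v=\{w\in V\mid vw=0\}.
\]
We call $z\in V$ \emph{special} if $z\neq 0$ and there are $v\in V$ and a subspace $K'\neq 0$ with $K_v=K'\oplus\gen{z}$ and $zK'=0$. Reducedness enters the rest of the proof only through the next lemma.

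\begin{lemma}\label{lem:special}
\begin{enumerate}
\item[(a)] If $0\neq v\in V$, then $v^2\neq 0$.
\item[(b)] The special elements lie in a finite union of proper subspaces of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $v\in C$ and $v^2/x\in C$, and put $g=v/x$. Applying Lemma \ref{lem:x}(b) to $xg,\ xg,\ xg^{j-1}$, we see by induction that $xg^j\in C$ for all $j$. The indicator function $1_T$ of a nonempty level set $T$ of $g$ is a polynomial in $g$. So $x1_T\in C$, and $\sum_{i\in T}x_i^2=\langle x1_T,x\rangle=0$. By Lemma \ref{lem:x}(a), $g$ is constant, so the class of $v$ is zero.

(b) Let $z,v,K'$ be as in the definition. Lift $z$ and $v$ to $C$, and let $L\subseteq C$ be the preimage of $K'$. For $w\in L$, Lemma \ref{lem:x}(b) applies to $v,z,w$ and says that the class of $zw/x$ lies in $K_v$. Thus multiplication by $z/x$ maps $L$ into $L\oplus\gen{z}$, and it sends $x$ to $z$. Hence $L'=\{w\in L\mid zw/x\in L\}$ satisfies $L=L'\oplus\gen{x}$. As $L'\neq 0$, the induced endomorphism of $L'\cong L/\gen{x}$ has an eigenvector $w$. This means that
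\[
(z-\lambda x)w=\eta x^2\qquad\text{for some }\lambda,\eta\in k .
\]
If $\eta\neq 0$, then the class of $z$ lies on one of finitely many lines by Lemma \ref{lem:x}(c). If $\eta=0$, then $z/x$ is constant on the support of $w$, which has at least two elements because $\langle w,w\rangle=0$. So $z_i/x_i=z_j/x_j$ for some $i\neq j$. Since the points are distinct, this equation defines a hyperplane in $V$.
\end{proof}

\subsection{Pairs of zerodivisors}

A homogeneous map from a closed cone to a vector space is finite if only the origin maps to the origin. By Lemma \ref{lem:special}(a), the squaring map $W\to W^2$ is therefore finite for every subspace $W\subseteq V$, so that $\dim W^2\geq\dim W$. We call $W$ \emph{tight} if equality holds. In that case the squaring map is also surjective. For example, $V$ is tight.

For a tight subspace $W$, let
\[
\cG(W)=\{(a,b)\in W\times W\mid ab=0\}.
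\]
This is cut out by $\dim W$ equations, and the sum map $(a,b)\mapsto a+b$ is finite on it by Lemma \ref{lem:special}(a). So every irreducible component has dimension $\dim W$ and maps onto $W$. A component is \emph{nontrivial} if it is not $W\times 0$ or $0\times W$. Nontrivial components exist when $\dim W\geq 2$, because the determinant of $a\colon W\to W^2$ vanishes for some $a\neq 0$.

\begin{lemma}\label{lem:comp}
Let $\Sigma$ be a nontrivial component of $\cG(V)$, let $Y$ be the closure of its first projection, and let $a\in Y$ be general. Then:
\begin{enumerate}
\item[(a)] $K_a$ is tight, and $\dim Y=c-\dim K_a$;
\item[(b)] $a^3\neq 0$;
\item[(c)] $Y$ spans $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\dim\Sigma=c$, we have $\dim Y\geq c-\dim K_a$. The spaces $K_a$ form a vector bundle over an open subset of $Y$. So for each tangent vector $\dot a$ to $Y$ and each $b\in K_a$, there is a $\dot b\in V$ with $\dot ab+a\dot b=0$. Multiplying by $K_a$ gives $\dot aK_a^2=0$. Hence $\dim Y\leq c-\dim K_a^2\leq c-\dim K_a$, and equality holds throughout.

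(b) Write $u=a+b$ on $\Sigma$. Differentiating $ab=0$ and multiplying by $a$ gives $a^2\,db=0$. Therefore
\begin{equation}\label{eq:da}
d(a^3)=3a^2\,du .
\end{equation}
At a general point, $u\colon\Sigma\to V$ is \'etale and $a^2\neq 0$. So $a^3$ is not constant.

(c) For general $u\in V$, let $\varphi(u)$ be the sum of the first coordinates of the points of $\Sigma$ over $u$. As the trace of a regular function along a finite map to a normal variety, $\varphi$ is a polynomial map. It is homogeneous of degree one, hence linear. Its image lies in the span of $Y$, so it suffices to show that $\varphi$ is a nonzero scalar.

On $\Sigma$ we have $a^2=au$ and $a^3=au^2$. Summing \eqref{eq:da} over a fiber gives $d(\varphi(u)u^2)=3\varphi(u)u\,du$. That is, $\varphi(t)u^2=\varphi(u)ut$ for all $t,u\in V$. Polarizing, we get
\[
2\varphi(t)uv=\varphi(u)vt+\varphi(v)tu .
\]
Together with its cyclic permutations, this shows that the trilinear form $\varphi(t)uv$ is symmetric. As a functional on $\Sym^3V$, it kills all multiples of the quadrics defining $A$. Since $A$ is quadratic, it factors through $A_3=k$ and is a multiple of $tuv$. So $\varphi$ is a scalar.

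It remains to show that $\tr\varphi\neq 0$. Let $\Ch(\ell_1,\dots,\ell_c)$ be the Chow form of $\PP(\Sigma)\subseteq\PP(V\oplus V)$; see \cite[Ch.~3]{GKZ}. It vanishes exactly when the linear forms $\ell_i$ have a common zero on $\PP(\Sigma)$. Since $\Sigma$ is stable under $(a,b)\mapsto(\lambda a,b)$, the Chow form is homogeneous of some degree $\nu$ in the coefficients of the $a$-coordinates in $\ell_1,\dots,\ell_c$. We have $\nu>0$, since any point with $a\neq 0$ can be made a common zero by changing only those coefficients.

Choose a general basis $\epsilon_1,\dots,\epsilon_c$ of $V$, with coordinate functions $a_i$, $b_i$, and $u_i=a_i+b_i$. Then
\begin{equation}\label{eq:chow}
\Ch(\lambda a_1+b_1,\dots,\lambda a_c+b_c)=\lambda^\nu\Ch(u_1,\dots,u_c),\qquad\Ch(u_1,\dots,u_c)\neq 0.
\end{equation}
If we replace the single argument $u_i$ by a linear form $\ell$, the Chow form becomes a constant multiple of $\prod\ell(\sigma)$, where $\sigma$ runs over the points of $\Sigma$ above $\epsilon_i$. The logarithmic derivative of \eqref{eq:chow} at $\lambda=1$ is therefore
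\[
\nu=\sum_{i=1}^c\ \sum_{\sigma\mapsto\epsilon_i}a_i(\sigma)=\tr\varphi. \qedhere
\]
\end{proof}

\subsection{Triangles}

A \emph{triangle} is a triple $(a,y,z)$ of nonzero elements of $V$ with $ay=az=yz=0$. Bricalli, Favale, and Pirola \cite{BFP1,BFP2} use the correspondence $\cG(V)$ and families of triangles to study Hessians of smooth cubics, and we take these notions from them. By Lemma \ref{lem:special}(a), the sum map is finite on the cone defined by $ay=az=yz=0$.

\begin{prop}\label{prop:pair}
If $(a,b)$ is a general point of a nontrivial component of $\cG(V)$, then $K_a=\gen{b}$ and $K_b=\gen{a}$.
\end{prop}

\begin{proof}
For a nontrivial component $\Sigma$, let $s(\Sigma)$ be the dimension of $K_a$ at a general point $(a,b)\in\Sigma$. By symmetry, it suffices to show that $s(\Sigma)=1$ for all $\Sigma$. Suppose not, and choose $\Sigma$ so that $s=s(\Sigma)$ is minimal subject to $s\geq 2$. Let $U$ be a dense open subset of the variety $Y$ of Lemma \ref{lem:comp} on which $K_a$ is tight of dimension $s$. Thus $\dim U=c-s$.

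Fix a general $a\in U$, put $K=K_a$, and let $(y,z)$ be a general point of any nontrivial component of $\cG(K)$. Then $(a,y,z)$ is a general point of a $c$-dimensional component $\cT$ of the variety of triangles with first vertex in $U$. The sum map has finite fibers on $\cT$. Consequently each of
\[
(a+y,z),\qquad (y,a+z),\qquad (z,a+y)
\]
is a general point of a nontrivial component of $\cG(V)$. By Lemmas \ref{lem:comp} and \ref{lem:special}(b),
\begin{equation}\label{eq:gen}
y^3\neq 0,\qquad z^3\neq 0,\qquad\text{and $z$ is not special.}
\end{equation}
Steps 1 and 2 below apply to every nontrivial component of $\cG(K)$. In particular, they remain valid with $y$ and $z$ interchanged.

\smallskip
\emph{Step 1: $K\cap K_y=\gen{z}$ and $z^2\notin yK$.}

Let $s'=\dim K_{a+y}$, and let $V'=\{v\in V\mid y^2v=0\}$. For $\lambda\neq 0$, the triangle $(a,\lambda y,z)$ lies in $\cT$, so $\dim K_{a+\lambda y}\geq s'$ by semicontinuity. Also $K_{a+\lambda y}\subseteq V'$, since $y(a+\lambda y)=\lambda y^2$. Thus the kernel of $a+\lambda y\colon V'\to A_2$ has dimension at least $s'$ for all $\lambda\neq 0$, and so also for $\lambda=0$. But $y\in K\setminus V'$, so $s'\leq\dim(K\cap V')=s-1$. The minimality of $s$ forces $s'=1$, and hence $K\cap K_y\subseteq K_{a+y}=\gen{z}$. Finally, $z$ annihilates $yK$ but not $z^2$.

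\smallskip
\emph{Step 2: there is a hyperplane $H\subset K$ with $HK=yK$.}

Let $\Phi$ be an irreducible component through $(a,y,z)$ of the set of triangles in $\cT$ with second vertex $y$. Lemma \ref{lem:comp}(a), applied to $(y,a+z)$, gives $\dim\Phi\geq\dim K_y$. So the map
\begin{equation}\label{eq:dom}
\Phi\to K_y,\qquad (a',y,z')\mapsto a'+z',
\end{equation}
which has finite fibers, is dominant. Taking intersections over all $(a',y,z')\in\Phi$, set
\[
H=\bigcap K_{a'},\qquad Q=\bigcap K_{a'}^2 .
\]
Note that $y\in H$. We claim that
\begin{equation}\label{eq:H}
H=\{v\in K\mid v^2\in Q\}.
\end{equation}
One inclusion is clear. For the other, let $v\in K$ with $v^2\in Q$. The spaces $K_{a'}$ and $K_{a'}^2$ form vector bundles of rank $s$ over $\Phi$. In the total space of the first, the locus $w^2=v^2$ is locally defined by $s$ equations. Its component through the point $v\in K$ therefore has dimension at least $\dim\Phi$. Since $v^2$ has only finitely many square roots in $V$, that component is $\Phi\times\{v\}$. Hence $v\in H$, proving \eqref{eq:H}.

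The squaring map $K\to K^2$ is finite and surjective, so $H\subseteq K$ and $Q\subseteq K^2$ have the same codimension $h$. The scheme-theoretic preimage of $Q$ is a complete intersection of $h$ quadrics supported on the linear space $H$, so it has multiplicity $2^h$ along $H$. It follows that the fiber of the squaring map over $y^2$ has length at least $2^h$ at $y$. On the other hand, the tangent space to this fiber at $y$ is $K\cap K_y=\gen{z}$. For any $w\in K$,
\[
(y+\varepsilon z+\varepsilon^2w)^2\equiv y^2+\varepsilon^2(z^2+2yw)\not\equiv y^2\pmod{\varepsilon^3}
\]
by Step 1. So the length is two, and $h\leq 1$.

Suppose that $h=0$. Then $K_{a'}=K$ for all $(a',y,z')\in\Phi$. Hence $z'\in K\cap K_y=\gen{z}$, and $a'$ lies in the subspace $K'=\{v\in V\mid vK=0\}$ of $K_y$. Since \eqref{eq:dom} is dominant, $K_y=K'+\gen{z}$. We have $zK'=0$, and the sum is direct because $z^2\neq 0$. So $z$ is special, contrary to \eqref{eq:gen}.

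Therefore $h=1$. Let $\psi$ be a functional on $K^2$ with kernel $Q$. By \eqref{eq:H}, the quadratic form $\psi(v^2)$ on $K$ vanishes exactly on the hyperplane $H$, so it is the square of a linear form. Polarizing gives $HK\subseteq Q$. As $yK\subseteq HK$ and $\dim yK=s-1=\dim Q$, we conclude that $HK=yK$.

\smallskip
\emph{Step 3: the contradiction.}

If $s=2$, then $K_a=\gen{y}\oplus\gen{z}$ and $z$ is special. So $s\geq 3$. By Step 2, there are hyperplanes $H,H'\subset K$ with $HK=yK$ and $H'K=zK$. The subspace $J=H\cap H'$ has dimension at least $s-2\geq 1$, and $JK\subseteq yK\cap zK$. By Step 1, $yK$ and $zK$ are distinct hyperplanes of $K^2$. Hence $\dim(K\cap K_j)\geq 2$ for all $j\in J$.

The pairs $(j,v)$ with $j\in J$ general and $v\in K\cap K_j$ now form an irreducible subset of $\cG(K)$ of dimension at least $s$. It is dense in a nontrivial component, and Step 1 fails for that component. This is the desired contradiction.
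\end{proof}

\begin{thm}\label{thm:B}
Over a field of characteristic zero, every reduced quadratic Gorenstein ring $R$ with $\reg R=3$ is Koszul.
\end{thm}

\begin{proof}
It suffices to show that $A$ is Koszul. By Proposition \ref{prop:pair}, there are $a,b\in V$ with $ab=0$ such that $aV$ and $bV$ have dimension $c-1$. The ideals $(a)$ and $(b)$ then have length $c+1$, which is half the length of $A$. So $(0:a)=(b)$ and $(0:b)=(a)$, and $A/(a)$ has the linear resolution
\[
\cdots\xrightarrow{\ a\ }A(-2)\xrightarrow{\ b\ }A(-1)\xrightarrow{\ a\ }A .
\]
The canonical module of $A/(a)$ is a shift of $(0:a)$, which is cyclic. So $A/(a)$ is Gorenstein with $h$-vector $(1,c-1,1)$. Since $c-1\geq 2$, it is quadratic, and hence Koszul by \cite[2.12]{CRV}. A ring is Koszul whenever it has a Koszul quotient with a linear resolution \cite[\S3.1, Thm 2]{CDR}, so $A$ is Koszul.
\end{proof}

\begin{cor}
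Assume that $k$ has characteristic zero.
\begin{enumerate}
\item[(a)] Let $X\subseteq\PP^{g-1}$ be a reduced arithmetically Cohen-Macaulay curve with $\omega_X\cong\OO_X(1)$, possibly singular or reducible. Its coordinate ring is Koszul if and only if its ideal is generated by quadrics.
\item[(b)] No counterexample to Question \ref{q:CRV} is the quotient of a reduced ring by a regular sequence of linear forms.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), the coordinate ring is Gorenstein of dimension two and $a$-invariant one, so it has regularity three. In (b), the reduced ring would itself be a counterexample.
\end{proof}

\section{Future Directions}

We have not determined the least codimension of a non-Koszul Gorenstein ring of regularity three satisfying $N_p$. Any Gorenstein ring of regularity three satisfying $N_p$ has $c\geq 2p+1$. Indeed $p<c$, and if $c-p\leq p$, then $\beta^S_{p,p+1}(R)=\beta^S_{c-p,c-p+2}(R)=0$, so the $p$-th term of the resolution would vanish. The answer thus lies between $2p+1$ and $(p+3)^6$, and it would be interesting to know whether it grows linearly in $p$.

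The proof of Theorem \ref{thm:B} uses characteristic zero for generic smoothness and for the trace computation in Lemma \ref{lem:comp}. We do not know whether the theorem holds in positive characteristic. We also do not know whether the rings of Theorem \ref{thm:A}(a) can be chosen to be reduced when $r\geq 4$ and $p\geq 2$.

\begin{thebibliography}{MSS19b}

\bibitem[BFP23]{BFP1}
D.~Bricalli, F.~F.~Favale, and G.~P.~Pirola.
\newblock On the Hessian of cubic hypersurfaces.
\newblock arXiv:2305.10871.

\bibitem[BFP24]{BFP2}
D.~Bricalli, F.~F.~Favale, and G.~P.~Pirola.
\newblock On the irreducibility of Hessian loci of cubic hypersurfaces.
\newblock arXiv:2406.12024.

\bibitem[Cav00]{Cav}
G.~Caviglia.
\newblock On a class of Gorenstein algebras that are Koszul.
\newblock Masters thesis, Universit\`a di Genova, 2000.

\bibitem[Con09]{Con}
A.~Conca.
\newblock Koszul algebras and Gr\"obner bases of quadrics.
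\newblock arXiv:0903.2397.

\bibitem[CDR13]{CDR}
A.~Conca, E.~De Negri, and M.~E.~Rossi.
\newblock Koszul algebras and regularity.
\newblock {\em Commutative algebra}, 285--315, Springer, New York, 2013.

\bibitem[CRV01]{CRV}
A.~Conca, M.~E.~Rossi, and G.~Valla.
\newblock Gr\"obner flags and Gorenstein algebras.
\newblock {\em Compositio Math.} 129 (2001), 95--121.

\bibitem[DGO85]{DGO}
E.~D.~Davis, A.~V.~Geramita, and F.~Orecchia.
\newblock Gorenstein algebras and the Cayley-Bacharach theorem.
\newblock {\em Proc. Amer. Math. Soc.} 93 (1985), 593--597.

\bibitem[EP00]{EP}
D.~Eisenbud and S.~Popescu.
\newblock The projective geometry of the Gale transform.
\newblock {\em J. Algebra} 230 (2000), 127--173.

\bibitem[ES09]{ES}
D.~Eisenbud and F.-O.~Schreyer.
\newblock Betti numbers of graded modules and cohomology of vector bundles.
\newblock {\em J. Amer. Math. Soc.} 22 (2009), 859--888.

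\bibitem[GKZ94]{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky.
\newblock {\em Discriminants, resultants, and multidimensional determinants.}
\newblock Birkh\"auser, Boston, 1994.

\bibitem[Gul72]{Gul}
T.~Gulliksen.
\newblock Massey operations and the Poincar\'e series of certain local rings.
\newblock {\em J. Algebra} 22 (1972), 223--232.

\bibitem[MSS19a]{MSS1}
M.~Mastroeni, H.~Schenck, and M.~Stillman.
\newblock Quadratic Gorenstein rings and the Koszul property I.
\newblock arXiv:1903.08265.

\bibitem[MSS19b]{MSS2}
M.~Mastroeni, H.~Schenck, and M.~Stillman.
\newblock Quadratic Gorenstein rings and the Koszul property II.
\newblock arXiv:1903.08273.

\bibitem[Mat18]{Mat}
K.~Matsuda.
\newblock Non-Koszul quadratic Gorenstein toric rings.
\newblock {\em Math. Scand.} 123 (2018), 161--173.

\bibitem[MS20]{MS}
J.~McCullough and A.~Seceleanu.
\newblock Quadratic Gorenstein algebras with many surprising properties.
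\newblock arXiv:2004.10237.

\bibitem[PP97]{PP}
G.~Pareschi and B.~P.~Purnaprajna.
\newblock Canonical ring of a curve is Koszul: a simple proof.
\newblock {\em Illinois J. Math.} 41 (1997), 266--271.

\bibitem[Pol95]{Pol}
A.~Polishchuk.
\newblock On the Koszul property of the homogeneous coordinate ring of a curve.
\newblock {\em J. Algebra} 178 (1995), 122--135.

\bibitem[Rei72]{Rei}
I.~Reiten.
\newblock The converse to a theorem of Sharp on Gorenstein modules.
\newblock {\em Proc. Amer. Math. Soc.} 32 (1972), 417--420.

\bibitem[Ull14]{Ull}
B.~Ullery.
\newblock Designer ideals with high regularity.
\newblock {\em Math. Res. Lett.} 21 (2014), 1215--1225.

\bibitem[VF93]{VF}
A.~Vishik and M.~Finkelberg.
\newblock The coordinate ring of general curve of genus $g\geq 5$ is Koszul.
\newblock {\em J. Algebra} 162 (1993), 535--539.

\end{thebibliography}

\end{document}
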